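\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\un}{\mathbf{1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

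\title{\textbf{A Second Moment Proof of the Ergodic Theorem\\
for Markovian Repeated Interaction Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We give an elementary proof of the pointwise ergodic theorem of Bougron, Joye and Pillet for products of quantum channels driven by a finite Markov chain. It uses neither the random ergodic theorem nor martingale convergence. We express two-time correlations through the powers of two matrices, the Feynman--Kac generators of one and of two copies of the system. Summing these powers shows that the time averages are Cauchy in mean square, at a rate which forces almost sure convergence. As by-products, we remove the stationarity assumption and obtain the optimal mean square rate.
\end{small}

\tableofcontents

\section{Introduction}

\subsection*{Markovian Repeated Interactions}

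Consider a quantum system with a finite dimensional Hilbert space $\cH$ which meets a sequence of probes, one at a time. Each probe has a type $\omega$ in a finite set $\Omega$, and acts on the state of the system through a completely positive trace preserving (CPTP) map $\cL_\omega$. When the types $\bomega=(\omega_n)_{n\ge0}$ form a Markov chain, one speaks of a {\sl Markovian Repeated Interaction System} (MRIS). Given initial density matrices $(\rho_\omega)_{\omega\in\Omega}$, the state at time $n$ is
$$
\rho_n(\bomega)\coloneqq\cL_{\omega_n}\cdots\cL_{\omega_1}\rho_{\omega_0}.
$$
Let $X$ be an observable which may depend on the type of the incoming probe. Its Heisenberg evolution and the time average of this evolution are the random matrices
\begin{equation}\label{eq:def}
X_n\coloneqq\cL^\ast_{\omega_1}\cdots\cL^\ast_{\omega_n}X(\omega_{n+1}),
\qquad
A_N\coloneqq\frac1N\sum_{n=0}^{N-1}X_n.
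\end{equation}
The main mathematical result of Bougron, Joye and Pillet~\cite[Theorems~3.2 and~3.3]{BJP22} is that $A_N$ converges almost surely, provided the chain is stationary or has a strictly positive invariant probability vector. They describe the limit by means of a deterministic map $\LL$, the Feynman--Kac generator, and compute it when $\LL$ is irreducible. Our aim is to derive all of this from the Markov property and linear algebra.

In~\cite{BJP22}, the existence of the limit is imported from the vector-valued random ergodic theorem of Beck and Schwartz~\cite{BS57}, which needs an invariant measure. The limit is then identified with the help of martingale convergence and the Perron--Frobenius theory of~\cite{EHK78}. Independent probes had been treated earlier, under a spectral hypothesis, in~\cite{BJM08,BJM10}. The reducibility theory of Ekblad and Schenker~\cite{ES24} gives ergodic theorems for general stationary ergodic driving, and so applies to irreducible chains.

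The other close antecedent is the ergodic theorem of K\"ummerer and Maassen for quantum trajectories~\cite{KM04}; see~\cite{HP26} for a recent disordered version under a Doeblin condition. The argument of~\cite{KM04} adapts to MRIS, and is the shortest earlier route known to us. It applies the martingale convergence theorem twice: once to produce the limit, and once, with weights $1/n$ and a summation by parts, to dispose of the remainder. Like the proof in~\cite{BJP22}, it thus rests on a general almost everywhere convergence theorem.

\subsection*{Two Copies of the System}

We replace these general theorems by the computation of a second moment. Since the limit of $A_N$ may be random, estimating the variance is not enough, and we compare $A_N$ with $A_M$ instead. Two copies of the system, driven by the {\sl same} path $\bomega$, form another MRIS, with its own generator $\KK$. It follows that, for a fixed linear functional $\tau$,
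$$
\EE[\tr(X_nX_{n+k})]=\tau\bigl(\KK^{\ast n}(X\otimes\LL^{\ast k}X)\bigr).
$$
In a sum of consecutive powers of a contracting matrix, all the powers can be replaced by one fixed projection, at the price of a bounded total error. Doing this for $\LL^\ast$ and for $\KK^\ast$ gives
$$
\EE[\tr(A_NA_M)]=c+O(N^{-1}+M^{-1}).
$$
The constant $c$ cancels from $\EE[\tr((A_N-A_M)^2)]$. What is left is small enough to give almost sure convergence along the cubes, and hence along all integers.

The separate ingredients are classical. Computing moments of random matrix products with tensor powers goes back to Bellman~\cite{Bel54}, and $\KK$ is the second moment operator from the stability theory of Markov jump linear systems~\cite{CF93}. Testing mean square convergence on mixed moments is Lo\`eve's criterion~\cite{Loe78}, and the passage through a polynomial subsequence is the device of Rajchman's strong law~\cite{Raj32}. Our contribution is to combine them into a proof of the ergodic theorem, which to our knowledge has not been done before.

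\subsection*{Organization of the Paper}

Section~\ref{sec:FK} fixes the notation, derives the correlation formula and proves the facts from linear algebra that we need. The ergodic theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. No result of the works cited above is used in the proofs.

\section{The Feynman--Kac Formalism for One and Two Copies}
\label{sec:FK}

\subsection{Notations and Conventions}

We keep to the terminology of~\cite{BJP22}. Let $\cA$ be the algebra of operators on $\cH$, with the operator norm. The {\sl extended observables} are the functions $X:\Omega\to\cA$. They form an algebra $\fA$ with the norm $\|X\|\coloneqq\max_\omega\|X(\omega)\|$. Both units are written $\un$. Adjoints of linear maps refer to the pairings
$$
\bra a,b\ket\coloneqq\tr(a^\ast b),\qquad
\bra R,X\ket\coloneqq\sum_{\omega\in\Omega}\bra R(\omega),X(\omega)\ket.
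$$
We write $X\ge0$ (resp.\ $X>0$) if every $X(\omega)$ is positive semidefinite (resp.\ definite). An {\sl extended state} is an $R\ge0$ with $\bra R,\un\ket=1$, and it is {\sl faithful} if $R>0$.

The adjoint of a CPTP map has the Kraus form $a\mapsto V^\ast(a\otimes\un)V$ with $V$ an isometry. It is therefore a contraction which preserves the unit, self-adjointness and positivity. In particular, the matrices~\eqref{eq:def} have norm at most $\|X\|$, and are self-adjoint if $X$ is.

The chain $\bomega$ has law $\PP$, an arbitrary transition matrix $P$ and an arbitrary initial distribution. We denote by $\phi$ the left shift of paths and by $\cO_n$ the algebra generated by $\omega_0,\dots,\omega_n$. The only property of $\PP$ that we use is
\begin{equation}\label{eq:markov}
\PP(\omega_{n+1}=\nu\,|\,\cO_n)=P_{\omega_n\nu}\qquad(n\ge1).
\end{equation}
It also holds for the law of $\phi(\bomega)$, and for the chain started at time $1$ from a prescribed $\omega\in\Omega$ (with any fixed $\omega_0$). For functions of $(\omega_n)_{n\ge1}$, the expectation with respect to the latter chain is $\EE[\,\cdot\,|\,\omega_1=\omega]$. We take this as the definition when $\PP(\omega_1=\omega)=0$.

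\subsection{The Two Semigroups}

The Feynman--Kac generator and its adjoint are
$$
(\LL R)(\omega)\coloneqq\sum_{\nu\in\Omega}P_{\nu\omega}\cL_\nu R(\nu),\qquad
(\LL^\ast X)(\omega)=\sum_{\nu\in\Omega}P_{\omega\nu}\cL_\omega^\ast X(\nu).
$$
As $P$ is stochastic, $\LL^\ast$ is a positive unital contraction of $\fA$.

The CPTP maps $\cL_\omega\otimes\cL_\omega$, driven by the same chain, define the {\sl doubled system} on $\cH\otimes\cH$. We call its generator $\KK$, so that $\KK^\ast$ is a contraction too. For $X,Y\in\fA$, the function $X\otimes Y:\omega\mapsto X(\omega)\otimes Y(\omega)$ is an extended observable of the doubled system, and its evolution~\eqref{eq:def} is
$$
(X\otimes Y)_n=X_n\otimes Y_n.
$$

\begin{lemm}\label{lem:FK}
For $X\in\fA$ and $n,k\ge0$,
\begin{align}
\EE[X_{n+k}\,|\,\cO_{n+1}]&=(\LL^{\ast k}X)_n,\label{eq:one}\\
\EE[\tr(X_nX_{n+k})]&=\tau\bigl(\KK^{\ast n}(X\otimes\LL^{\ast k}X)\bigr),\label{eq:two}
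\end{align}
where the linear functional $\tau$ does not depend on $X$, $n$ or $k$.
\end{lemm}

\begin{proof}
By~\eqref{eq:markov},
$$
\EE[X_{n+1}\,|\,\cO_{n+1}]
=\cL^\ast_{\omega_1}\cdots\cL^\ast_{\omega_n}\sum_{\nu\in\Omega}P_{\omega_{n+1}\nu}\cL^\ast_{\omega_{n+1}}X(\nu)
=(\LL^\ast X)_n,
$$
and~\eqref{eq:one} follows by iteration. Using it first for the system and then for the doubled system, we get
$$
\EE[X_n\otimes X_{n+k}]
=\EE\bigl[(X\otimes\LL^{\ast k}X)_n\bigr]
=\EE\bigl[\bigl(\KK^{\ast n}(X\otimes\LL^{\ast k}X)\bigr)(\omega_1)\bigr].
$$
Apply to both sides the linear functional defined by $\sigma(a\otimes b)\coloneqq\tr(ab)$. This gives~\eqref{eq:two} with $\tau(W)\coloneqq\EE[\sigma(W(\omega_1))]$.
\end{proof}

\subsection{Ergodic Properties of the Semigroups}

The two lemmas of this section are standard, and we prove them for completeness. The first is the mean ergodic theorem for matrices.

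\begin{lemm}\label{lem:sum}
Let $T$ be a linear contraction of a finite dimensional normed space. There is a projection $\Pi_T$ such that $T\Pi_T=\Pi_TT=\Pi_T$ and
$$
\sup_{0\le p<q}\Bigl\|\sum_{k=p}^{q-1}(T^k-\Pi_T)\Bigr\|<\infty.
$$
In particular, $\Pi_T$ is the Ces\`aro limit of $T^k$.
\end{lemm}

\begin{proof}
If $v=w-Tw$, then $\sum_{k=p}^{q-1}T^kv=T^pw-T^qw$ has norm at most $2\|w\|$. If also $Tv=v$, this sum equals $(q-p)v$, so $v=0$. By counting dimensions, the space is therefore $\Ker(\Id-T)\oplus\Ran(\Id-T)$. Let $\Pi_T$ project onto the first summand along the second. Then $T^k-\Pi_T$ vanishes on the first summand and equals $T^k$ on the second, where we have just bounded the sums.
\end{proof}

We abbreviate $\Pi\coloneqq\Pi_{\LL^\ast}$ and $\Pi_2\coloneqq\Pi_{\KK^\ast}$.

The second lemma, a fragment of the theory in~\cite{EHK78}, serves only to identify the limit. A linear map $\Phi$ on $\fA$ is {\sl positivity improving} if $\Phi X>0$ for all non-zero $X\ge0$. Equivalently, $\bra R,\Phi X\ket>0$ for all non-zero $R,X\ge0$, so the property passes to $\Phi^\ast$. One calls $\LL$ {\sl irreducible} if $\e^{t\LL}$ is positivity improving for some $t>0$, and {\sl primitive} if some power of $\LL$ is; the latter implies the former. An {\sl extended steady state} (ESS) is an extended state fixed by $\LL$.

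\begin{lemm}\label{lem:PF}
\hspace{0em}
\begin{enumerate}[(i)]
\item If\/ $\LL$ is irreducible, it has exactly one ESS $R_+$. This state is faithful, and $\Pi X=\bra R_+,X\ket\un$ for all $X\in\fA$.
\item If\/ $\LL$ is primitive, then $\LL^{\ast n}\to\Pi$.
\end{enumerate}
\end{lemm}

\begin{proof}
For self-adjoint $Y\in\fA$, let $\lambda(Y)$ be the least of the eigenvalues of all the $Y(\omega)$.

\medskip\noindent(i) If $Y=Y^\ast$ is fixed by $\LL^\ast$, so is $Z\coloneqq Y-\lambda(Y)\un\ge0$. Then $\e^{t\LL^\ast}Z=\e^tZ$ is not invertible, which forces $Z=0$. The map $\Pi$ is positive and unital, as a limit of such maps, and we have just seen that its values are multiples of $\un$. Hence $\Pi X=\bra R_+,X\ket\un$ for some extended state $R_+$. From $\Pi\LL^\ast=\Pi$ we get $\LL R_+=R_+$, and so $R_+=\e^{-t}\e^{t\LL}R_+>0$. Any ESS $R$ satisfies $\bra R,X\ket=\bra R,\Pi X\ket=\bra R_+,X\ket$.

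\medskip\noindent(ii) Let $X=X^\ast$. Since $\LL^\ast$ is positive and unital, $\lambda(\LL^{\ast n}X)$ is non-decreasing, with a finite limit $\ell$. Any limit point $Z$ of the bounded sequence $\LL^{\ast n}X-\ell\un$ thus has $\lambda(\LL^{\ast p}Z)=0$ for all $p\ge0$, and primitivity forces $Z=0$. So $\LL^{\ast n}X$ converges, necessarily to its Ces\`aro limit $\Pi X$.
\end{proof}

\section{The Pointwise Ergodic Theorem}
\label{sec:main}

The following two statements contain Theorems~3.2 and~3.3 of~\cite{BJP22}, respectively.

\begin{theo}\label{thm:ergo}
For every MRIS and every $X\in\fA$, the following hold.
\begin{enumerate}[(i)]
\item The limit
$$
\bar X(\bomega)\coloneqq\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\cL^\ast_{\omega_1}\cdots\cL^\ast_{\omega_n}X(\omega_{n+1})
$$
exists\/ $\PP$-almost surely and in $L^2(\PP)$, hence in $L^1(\PP)$. More precisely,
\begin{equation}\label{eq:rate}
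\EE\bigl[\|A_N-\bar X\|^2\bigr]=O(N^{-1}).
\end{equation}
\item $\cL^\ast_{\omega_1}\bar X(\phi(\bomega))=\bar X(\bomega)$ for\/ $\PP$-almost every $\bomega$.
\item The extended observable $\bar{\bar X}(\omega)\coloneqq\EE[\bar X\,|\,\omega_1=\omega]$ equals $\Pi X$. In particular, $\LL^\ast\bar{\bar X}=\bar{\bar X}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:irred}
Suppose that\/ $\LL$ is irreducible. Then it has a unique ESS $R_+$, which is faithful, and $\bar X=\bra R_+,X\ket\un$ holds\/ $\PP$-almost surely for every $X\in\fA$. Consequently, whatever the initial states,
\begin{equation}\label{eq:states}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\bra\rho_n(\bomega),X(\omega_{n+1})\ket=\bra R_+,X\ket
\end{equation}
$\PP$-almost surely and in $L^1(\PP)$. If\/ $\LL$ is primitive, then also
\begin{equation}\label{eq:mix}
\lim_{n\to\infty}\EE[\bra\rho_n(\bomega),X(\omega_{n+1})\ket]=\bra R_+,X\ket
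\end{equation}
for every initial distribution of the chain, and in particular for the stationary one.
\end{theo}

\noindent{\bf Remarks.} 1. Assumption (STAT) of~\cite{BJP22}, that the chain be stationary or have a strictly positive invariant probability vector, is not needed. The chain may start in a transient state.

\medskip\noindent 2. The rate~\eqref{eq:rate} cannot be improved in general. If $\dim\cH=1$, the $\omega_n$ are independent uniform signs and $X(\omega)=\omega$, then $\bar X=0$ and $\EE[A_N^2]=1/N$.

\medskip\noindent 3. The proof exploits the fact that the state evolves linearly and does not influence the noise. Both properties fail for measured quantum trajectories, so we do not recover the theorem of~\cite{KM04}.

\section{Proofs}
\label{sec:proofs}

By linearity, we may assume throughout that $X$ is self-adjoint.

\subsection{Proof of Theorem~\ref{thm:ergo}}

(i) Set $c\coloneqq\tau\bigl(\Pi_2(X\otimes\Pi X)\bigr)$ and $\Gamma(n,m)\coloneqq\EE[\tr(X_nX_m)]-c$. For $n\le m$, Formula~\eqref{eq:two} gives
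$$
\Gamma(n,m)
=\tau\Bigl(\KK^{\ast n}\bigl(X\otimes(\LL^{\ast(m-n)}-\Pi)X\bigr)\Bigr)
+\tau\Bigl((\KK^{\ast n}-\Pi_2)(X\otimes\Pi X)\Bigr).
$$
We sum this identity over the pairs with $0\le n<N$, $0\le m<M$ and $n\le m$. All constants below are independent of $n$, $m$, $N$ and $M$.
\begin{itemize}
\item For each of the $N$ values of $n$, the index $m$ runs through an interval. By Lemma~\ref{lem:sum} for $\LL^\ast$, and since $\|\KK^{\ast n}\|\le1$, the first term sums over this interval to $O(1)$.
\item For each of the $M$ values of $m$, the index $n$ runs through an interval. By Lemma~\ref{lem:sum} for $\KK^\ast$, the second term sums over this interval to $O(1)$.
\end{itemize}
The total is $O(N+M)$. As $\Gamma$ is symmetric, the same argument with the roles of $n$ and $m$ exchanged applies to the remaining pairs, those with $m<n$. Dividing by $NM$, we obtain
\begin{equation}\label{eq:gram}
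\EE[\tr(A_NA_M)]=c+O(N^{-1}+M^{-1}).
\end{equation}
Since $A_N-A_M$ is self-adjoint, it follows that, uniformly in $M\ge N$,
\begin{equation}\label{eq:cauchy}
\EE\bigl[\|A_N-A_M\|^2\bigr]
\le\EE\bigl[\tr\bigl((A_N-A_M)^2\bigr)\bigr]
=c-2c+c+O(N^{-1})=O(N^{-1}).
\end{equation}
By the Cauchy--Schwarz inequality, $\EE[\|A_{(j+1)^3}-A_{j^3}\|]=O(j^{-3/2})$. The series $\sum_j\|A_{(j+1)^3}-A_{j^3}\|$ thus has finite expectation, and so $A_{j^3}$ converges almost surely. For $j^3\le M<(j+1)^3$,
$$
\|A_M-A_{j^3}\|=\frac1M\Bigl\|\sum_{n=j^3}^{M-1}(X_n-A_{j^3})\Bigr\|
\le2\|X\|\Bigl(1-\frac{j^3}{(j+1)^3}\Bigr),
$$
which tends to $0$ as $j\to\infty$. Hence the whole sequence $A_M$ converges almost surely. Letting $M\to\infty$ in~\eqref{eq:cauchy} gives~\eqref{eq:rate}, by bounded convergence.

\medskip\noindent(ii) By~\eqref{eq:def},
$$
(N+1)A_{N+1}(\bomega)=X(\omega_1)+N\cL^\ast_{\omega_1}A_N(\phi(\bomega)).
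$$
Divide by $N$ and apply Part~(i) to both chains $\bomega$ and $\phi(\bomega)$.

\medskip\noindent(iii) Formula~\eqref{eq:one} with $n=0$ gives $\EE[A_N\,|\,\omega_1=\omega]=\frac1N\sum_{k=0}^{N-1}(\LL^{\ast k}X)(\omega)$. The left-hand side tends to $\bar{\bar X}(\omega)$ by Part~(i), and the right-hand side to $(\Pi X)(\omega)$ by Lemma~\ref{lem:sum}.\qed

\subsection{Proof of Theorem~\ref{thm:irred}}

Lemma~\ref{lem:PF}~(i) gives the claims about $R_+$ and shows that $X'\coloneqq X-\bra R_+,X\ket\un$ satisfies $\Pi X'=0$. The constant $c$ associated with $X'$ therefore vanishes. Since the maps $\cL_\omega^\ast$ are unital, the time averages of $X'$ are $A_N-\bra R_+,X\ket\un$, and by~\eqref{eq:gram} with $M=N$ they tend to $0$ in $L^2(\PP)$. Thus $\bar X=\bra R_+,X\ket\un$ almost surely.

Relation~\eqref{eq:states} now follows from $\bra\rho_n(\bomega),X(\omega_{n+1})\ket=\bra\rho_{\omega_0},X_n\ket$. By~\eqref{eq:one}, the expectation of this quantity is
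$$
\EE[\bra\rho_{\omega_0},(\LL^{\ast n}X)(\omega_1)\ket].
$$
When $\LL$ is primitive, $\LL^{\ast n}X\to\bra R_+,X\ket\un$ by Lemma~\ref{lem:PF}, which proves~\eqref{eq:mix}.\qed

\end{document}
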